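# The derived Albanese functor via Mayer–Vietoris

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ayoub and Barbieri-Viale on the derived Albanese functor, including its integral part and unbounded complexes. The main step is that the Albanese schemes of an elementary Nisnevich square form a short exact sequence when the base has trivial Néron–Severi group.

## 1. Introduction

Let $k$ be a field of exponential characteristic $p$, and let $\Lambda$ be $\mathbb Z[1/p]$ or $\mathbb Q$. The letters $X,Y,U,V,W,C$ denote smooth separated $k$-schemes of finite type. A *curve* is such a scheme of dimension at most 1, not necessarily connected.

Let $\mathcal S\supset\mathcal E$ be the categories of Nisnevich and of étale sheaves of $\Lambda$-modules with transfers. Write $\Lambda(X)$ for the sheaf with transfers represented by $X$. Let $\mathrm{DM}_{\rm eff}\subset D(\mathcal S)$ be the subcategory of $\mathbb A^1$-local complexes, $L_{\mathbb A^1}$ the localization functor, and $M(X)=L_{\mathbb A^1}\Lambda(X)$. Let $\mathrm{DM}_{\le1}$ be the localizing subcategory of $\mathrm{DM}_{\rm eff}$ generated by motives of curves. Here *localizing* means triangulated and closed under direct sums. Complexes may be unbounded.

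For $F\in\mathcal E$, let $h_0F$ be its largest homotopy invariant quotient, and put
$$\widetilde F=h_0\Big(\operatorname*{colim}_{(C,s)}\Lambda(C)\Big).$$
The colimit runs over curves $C$ with a section $s\in F(C)$, and the morphisms are the $\Lambda$-linear finite correspondences compatible with the sections. A homotopy invariant $F$ is **1-motivic** if the canonical map $\varepsilon:\widetilde F\to F$ is invertible. Let $\mathcal A\subset\mathcal E$ be the category of 1-motivic sheaves, denoted $\mathsf{HI}^{\text{ét}}_{\le1}(k)$ in [ABV]. Let $\iota:\mathcal A\to\mathcal S$ be the inclusion.

**Theorem** (Ayoub–Barbieri-Viale [ABV, Theorem 2.4.1]). *The category $\mathcal A$ is Grothendieck abelian, and $\iota$ has a left adjoint $\operatorname{Alb}$. Moreover:*

1. *The functor $\iota$ has a right derived functor $R\iota:D(\mathcal A)\to D(\mathcal S)$. If $\Lambda=\mathbb Q$, then $R\iota$ is fully faithful with essential image $\mathrm{DM}_{\le1}$.*
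2. *The functor $\operatorname{Alb}$ has a total left derived functor $\operatorname{LAlb}$, which is left adjoint to $R\iota$. If $\Lambda=\mathbb Q$, the counit $\operatorname{LAlb}\circ R\iota\to\mathrm{id}$ is invertible.*
3. *The functor $\operatorname{LAlb}$ factors through $L_{\mathbb A^1}:D(\mathcal S)\to\mathrm{DM}_{\rm eff}$.*

For $\Lambda=\mathbb Q$ we have $\mathcal S=\mathcal E$. So this statement covers both cases in [ABV]: the Nisnevich topology with $p$ inverted, and the étale topology with rational coefficients.

### Previous work

The only proof of the full statement that I know is the original one. It proceeds in four steps.

- Every 1-motivic sheaf is a filtered colimit of finitely presented ones [ABV, 1.3.8].
- This determines the structure of its Voevodsky contraction [ABV, 1.3.9].
- The cohomology of an injective 1-motivic sheaf is computed using contractions, birational sheaves and a comparison of two Hochschild–Serre spectral sequences [ABV, 2.4.4–2.4.5].
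- A limit argument passes from injective sheaves to unbounded complexes [ABV, §2.1].

For geometric motives, Barbieri-Viale and Kahn [BK] construct $\operatorname{LAlb}$ by double duality, building on Voevodsky [V] and Orgogozo [O]. Their method uses Deligne 1-motives and a comparison of two Cartier dualities, and it gives an adjoint rationally. Park [P] studies a Nisnevich version of the double dual, and its descent, over algebraically closed fields. Binda, Merici and Saito [BMS] extend the rational theory to log motives in characteristic zero, following the general plan of [ABV].

### What is new

We replace these four steps by one exact sequence of Albanese schemes (Proposition 6) and the Brown–Gersten induction (Lemma 7). Only the injectivity in that sequence needs geometry, and it can be checked over $\bar k$. The induction applies directly to unbounded complexes. We also prove the required facts about $\mathcal A$ directly, one section of a sheaf at a time (Proposition 2).

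The proof uses no structure theory of 1-motivic sheaves, no contractions, no Galois cohomology, and no 1-motives or motivic duality. It also avoids Voevodsky's theorem on the homotopy invariance of cohomology.

No result of [ABV] is assumed, but several ideas come from it: resolving by schemes with trivial Néron–Severi group, using $H^1_{\text{ét}}(X,\mathbb Z)=0$, the kernel argument ending Proposition 2, and the final reduction to curves. For an open immersion $U\subset X$, a related description of the kernel of the map on Albanese varieties appears in [K2, Lemma 5].

## 2. Standard facts

**We may assume that $k$ is perfect.** After inverting $p$, base change to the perfect closure is an equivalence on finite correspondences [Su]. It preserves dimension and $\mathbb A^1$. It also identifies the categories of sheaves, because a high Frobenius twist of any covering descends to $k$ and relative Frobenius becomes an invertible correspondence. It therefore identifies all the categories in the theorem.

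Besides textbook facts on Jacobians and abelian varieties, we use the following.

**(F1) Sheaves with transfers** [MVW, Lectures 6, 13 and Corollary 14.22; SV2, Proposition 4.3.9]. The categories $\mathcal S$ and $\mathcal E$ are Grothendieck, with kernels and colimits computed on underlying sheaves. They coincide if $\Lambda=\mathbb Q$.

An *elementary square* over $X$ consists of an open $U\subset X$, an étale map $V\to X$ that is an isomorphism over $(X\setminus U)_{\rm red}$, and $W=U\times_XV$. For such a square, the sequence
$$0\to\Lambda(W)\to\Lambda(U)\oplus\Lambda(V)\to\Lambda(X)\to0\tag{1}$$
is exact in $\mathcal S$. The square also gives a Mayer–Vietoris sequence in Nisnevich cohomology [MV, §3.1].

**(F2) Group schemes** [SS; BK, §1]. By a *semi-abelian scheme* we mean a smooth commutative $k$-group scheme $G$ such that $G^0$ is a semi-abelian variety and $\pi_0(G)(\bar k)$ is finitely generated. It satisfies $G(X\times\mathbb A^1)=G(X)$. The formula $\underline G(X)=G(X)\otimes\Lambda$ defines an object of $\mathcal E$, functorially in $G$.

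Smooth surjections have étale local sections, so $\underline{G/N}=\underline G/\underline N$ for a smooth closed subgroup $N$. A surjection of semi-abelian varieties is a smooth surjection followed by an isogeny of $p$-power degree, so it induces an epimorphism in $\mathcal E$.

**(F3) The Albanese scheme** [Se1; R]. There is a universal morphism $a_X:X\to A_X$ to a semi-abelian scheme, and its formation commutes with extension to $\bar k$. Over $\bar k$, the group $\pi_0(A_X)$ is free on the components of $X$. The group $A_X^0(\bar k)$ is generated by the differences $a_X(x)-a_X(y)$ with $x,y$ in the same component.

Put $\operatorname{Alb}(X)=\underline{A_X}$. The section $a_X$ defines a map $\Lambda(X)\to\operatorname{Alb}(X)$. By (F2), $A_{X\times\mathbb A^1}=A_X$.

**(F4) Curves** [SV1, Theorem 3.1; V, Theorem 3.4.2]. For an affine curve $C$, this map induces a quasi-isomorphism in $\mathcal E$ from the Suslin complex of $\Lambda(C)$ to $\operatorname{Alb}(C)$. In particular, $h_0\Lambda(C)=\operatorname{Alb}(C)$. If $\Lambda=\mathbb Q$, it follows that $L_{\mathbb A^1}$ inverts $\Lambda(C)\to\operatorname{Alb}(C)$ [MVW, Lemma 9.15].

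**(F5) The theorem of the base** [K1, Théorème 3]. For $X$ over $\bar k$, let $\operatorname{NS}(X)$ be the quotient of $\operatorname{Pic}(X)$ by the subgroup generated by the classes $L_c\otimes L_{c'}^{-1}$. Here $C$ is a connected projective curve, $c,c'\in C(\bar k)$, and $L$ is a line bundle on $X\times C$. The group $\operatorname{NS}(X)$ is finitely generated.

**(F6) Resolutions** [St, Tags 079P, 06XX]. Let $\mathcal B$ be a Grothendieck category. Every complex has a quasi-isomorphism to a K-injective complex $I$, meaning that $\operatorname{Hom}^\bullet(-,I)$ preserves acyclicity. For such $I$, we have $\operatorname{Hom}_{K(\mathcal B)}(-,I)=\operatorname{Hom}_{D(\mathcal B)}(-,I)$.

Given a set of generators of $\mathcal B$, every complex also receives a quasi-isomorphism from an object of the localizing subcategory of $K(\mathcal B)$ that they generate. To construct it, resolve the truncations $\tau_{\le n}$ compatibly by bounded above complexes of sums of generators, and take the telescope. Each of these resolutions is itself the telescope of its stupid truncations.

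## 3. One-motivic sheaves

**Lemma 1.** *For every $X$ there is an affine curve $C\to X$ such that $\Lambda(C)\to\operatorname{Alb}(X)$ is an epimorphism in $\mathcal E$. In particular, $\Lambda(X)\to\operatorname{Alb}(X)$ is an epimorphism in $\mathcal E$.*

*Proof.* Choose an affine curve $C\to X$ that meets every component of $X$ and maximizes the dimension of $B=\operatorname{im}(A_C^0\to A_X^0)$. Since we may take disjoint unions, $B$ contains the image of $A_{C'}^0$ for every affine curve $C'\to X$.

Two points $x,y$ in a component of $X_{\bar k}$ lie in the image of a connected smooth affine curve over $\bar k$. That curve is defined over a finite extension of $k$, so it is a component of some $C'_{\bar k}$. Thus $a_X(x)-a_X(y)\in B(\bar k)$, and $B=A_X^0$ by (F3).

The map $A_C\to A_X$ is also surjective on component groups. By (F4) and (F2), both maps $\Lambda(C)\to\operatorname{Alb}(C)\to\operatorname{Alb}(X)$ are epimorphisms. ∎

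**Proposition 2.** *For $F\in\mathcal E$, the following are equivalent:*

- (a) *$F$ is a quotient of a direct sum of sheaves $\underline G$, with each $G$ a semi-abelian scheme;*
- (b) *every map $\Lambda(X)\to F$ factors through $\operatorname{Alb}(X)$;*
- (c) *$F$ is 1-motivic.*

*Proof.* The $\Lambda(X)$ generate $\mathcal E$, so (b) implies (a).

*(a) implies (b).* By Lemma 1, we must show that each $s\in F(X)$ kills the kernel of $\Lambda(X)\to\operatorname{Alb}(X)$. Base change of étale sheaves to $\bar k$ is exact and faithful, and preserves (a). So we may assume that $k=\bar k$. By quasi-compactness, $s$ lies in the image of a finite subsum. We may therefore assume that $F=\underline G/N$, and we choose such a presentation with $\dim G$ minimal.

We claim that $N$ is a constant sheaf. Up to a unit of $\Lambda$, a section of $N$ over a connected $Y$ is the class of a morphism $g:Y\to G$. By Lemma 1, the induced map $\operatorname{Alb}(Y)\to\underline G$ lands in $N$. Hence $\underline B\subset N$ for $B=\operatorname{im}(A_Y^0\to G)$, and $F$ is a quotient of $\underline{G/B}$. Minimality forces $B=0$, so $g$ is constant. This proves the claim.

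The obstruction to lifting $s$ to $\underline G$ lies in $H^1_{\text{ét}}(X,N)$. Since $X$ is normal, $H^1_{\text{ét}}(X,-)$ vanishes on torsion-free constant sheaves [SGA4, IX, 3.6]. It also commutes with filtered colimits. So the obstruction comes from a finite subgroup of $N$, which has the form $\underline\Gamma$ for a finite subgroup $\Gamma\subset G(k)$.

Thus $s$ lifts to a section of $\underline G/\underline\Gamma=\underline{G/\Gamma}$. This lift factors through $\operatorname{Alb}(X)$ by the universal property of $A_X$, which proves (b).

Let $\mathcal A'$ be the class of sheaves satisfying (a) and (b). By (a), it is closed under sums and quotients. By (b) and Lemma 1, it is closed under subobjects, and its members are generated by sections over affine curves. Its members satisfy
$$\operatorname{Hom}(\operatorname{Alb}(X),F)=F(X),\tag{2}$$
so they are homotopy invariant.

*(c) implies (a).* For any $F$, the sheaf $\widetilde F$ is homotopy invariant and generated by sections over affine curves. By (F4), it is a quotient of a sum of sheaves $\operatorname{Alb}(C)$. Hence $\widetilde F\in\mathcal A'$.

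*(a) implies (c).* Let $F\in\mathcal A'$. The map $\varepsilon:\widetilde F\to F$ is an epimorphism, since $F$ is generated by sections over curves. Its kernel belongs to $\mathcal A'$, so it suffices to show that the kernel has no nonzero section over a curve.

Each $s\in F(C)$ has a tautological lift $\tilde s\in\widetilde F(C)$. These lifts generate $\widetilde F$ and are compatible with correspondences between curves. Taking disjoint unions, we see that a section $t$ of $\widetilde F$ over a curve is étale locally of the form $\gamma^*\tilde s=\widetilde{\gamma^*s}$. If $\varepsilon(t)=0$, then $\gamma^*s=0$, so locally $t=\tilde0=0$. ∎

**Corollary 3.** *The category $\mathcal A$ is Grothendieck, with generators $\operatorname{Alb}(C)$ for $C$ an affine curve. The inclusion $\mathcal A\subset\mathcal E$ is exact and preserves sums. The functor $\iota$ has a left adjoint $\operatorname{Alb}$, and $\operatorname{Alb}(\Lambda(X))=\operatorname{Alb}(X)$.*

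*Proof.* The first two assertions follow from Lemma 1 and the closure properties of $\mathcal A'=\mathcal A$. By (2), $\operatorname{Alb}(X)$ corepresents $\operatorname{Hom}(\Lambda(X),\iota(-))$. Every object of $\mathcal S$ is the cokernel of a map between sums of sheaves $\Lambda(X)$. Since $\mathcal A$ is cocomplete, the left adjoint exists on all of $\mathcal S$. ∎

## 4. Mayer–Vietoris for Albanese schemes

Following [ABV], call $X$ **NS-local** if $\operatorname{NS}(X_{\bar k})=0$.

**Lemma 4.** *If $X$ is NS-local, so are its open subschemes and $X\times\mathbb A^1$. Every $X$ is covered by NS-local open subschemes.*

*Proof.* For the first assertion, the pullback maps on Picard groups over $\bar k$ are surjective.

For the second, use (F5) to choose finitely many line bundles generating $\operatorname{NS}(X_{\bar k})$. They are defined over a finite extension $k'$. For each $x\in X$, they are trivial over the semilocal ring $\mathcal O_{X,x}\otimes_kk'$. Hence they are trivial over $U_{k'}$ for some open neighbourhood $U$ of $x$, and this $U$ is NS-local. ∎

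**Lemma 5.** *Suppose that $k=\bar k$ and that $X$ is NS-local. Let $G$ be a semi-abelian scheme and let $\xi\in H^1_{\rm Nis}(X,G)$. Then there is a monomorphism $j:G\to G'$ of semi-abelian schemes with $j_*\xi=0$.*

*Proof.* First let $G=\mathbb G_m$. We show that $\xi=f^*M$ for a morphism $f:X\to B$ to an abelian variety and some $M\in\operatorname{Pic}^0(B)$. Classes of this form constitute a group, since we may take products of abelian varieties. So it suffices to treat $\xi=L_c\otimes L_{c'}^{-1}$ as in (F5).

On each component of $X$, twist $L$ by a power of $\mathcal O(X\times c)$ so that it has degree zero on the fibres $\{x\}\times C$. This does not change $\xi$. Now $L$ defines a morphism $f:X\to B=\operatorname{Pic}^0_C$. If $\Pi$ is the Poincaré bundle on $B\times C$, then $L$ and $(f\times1)^*\Pi$ differ by a line bundle pulled back from $X$. Thus $\xi=f^*(\Pi_c\otimes\Pi_{c'}^{-1})$, as required.

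By the Weil–Barsotti formula [Se2, VII.16], the $\mathbb G_m$-torsor of $M$ is a commutative extension $E$ of $B$ by $\mathbb G_m$. The torsor $\xi=f^*E$ maps equivariantly to $E$. Hence $\mathbb G_m\hookrightarrow E$ kills $\xi$. Taking products proves the lemma for tori.

In general, let $T$ be the maximal torus of $G^0$ and put $Q=G/T$. By Hilbert 90, the sequence $0\to T\to G\to Q\to0$ is Nisnevich exact. The components of $Q$ are abelian varieties. By Weil's extension theorem, every rational map from a smooth scheme to $Q$ therefore extends uniquely to a morphism. A Nisnevich $Q$-torsor on $X$ has a rational section. This section extends over a trivializing cover, and the extensions glue by uniqueness. Thus $H^1_{\rm Nis}(X,Q)=0$.

It follows that $\xi$ comes from a class in $H^1_{\rm Nis}(X,T)$. Choose $T\hookrightarrow E$ killing that class, and take for $G'$ the pushout $(G\times E)/T$. ∎

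**Proposition 6.** *For every elementary square over an NS-local $X$, the sequence*
$$0\to\operatorname{Alb}(W)\to\operatorname{Alb}(U)\oplus\operatorname{Alb}(V)\to\operatorname{Alb}(X)\to0\tag{3}$$
*is exact in $\mathcal A$.*

*Proof.* Applying the left adjoint $\operatorname{Alb}$ to (1) gives right exactness. It remains to show that the homomorphism $u:A_W\to A_U\times A_V$ has trivial kernel. For this we may assume that $k=\bar k$.

Put $G=A_W$, and consider the exact sequence
$$G(U)\oplus G(V)\to G(W)\xrightarrow{\ \partial\ }H^1_{\rm Nis}(X,G).$$
By Lemma 5, some monomorphism $j:G\to G'$ kills $\partial a_W$. The same sequence for $G'$ then gives
$$j\circ a_W=g_U|_W-g_V|_W$$
for some morphisms $g_U:U\to G'$ and $g_V:V\to G'$. By the universal properties of $A_U$, $A_V$ and $A_W$, the map $j$ factors through $u$. Since $j$ is a monomorphism, so is $u$. ∎

The hypothesis on $X$ cannot be dropped: for the standard cover of $\mathbb P^1$, the kernel of $u$ is $\mathbb G_m$.

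## 5. Descent

A complex $\Phi$ in $\mathcal S$ has the *Mayer–Vietoris property* for an elementary square if the total complex of
$$\Phi(X)\to\Phi(U)\oplus\Phi(V)\to\Phi(W)$$
is acyclic. There are then exact sequences, natural in the square,
$$H^{n-1}(\Phi(W))\xrightarrow{\ \partial\ }H^n(\Phi(X))\to H^n(\Phi(U))\oplus H^n(\Phi(V)).$$

The next lemma is the Brown–Gersten argument [BG; MV, §3.1]. We include the proof because only NS-local schemes are available.

**Lemma 7.** *Let $\Phi$ be an acyclic complex in $\mathcal S$ with the Mayer–Vietoris property for all elementary squares over NS-local schemes. Then $\Phi(X)$ is acyclic for every NS-local $X$.*

*Proof.* We prove the following by induction on $d$, simultaneously for all $n$ and all NS-local $X$:

> Every $a\in H^n(\Phi(X))$ vanishes on an open $U$ whose complement has codimension at least $d$.

For $d=0$, take $U=\varnothing$. For $d>\dim X$, this is the lemma.

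Assume the statement for $d$, choose such a $U$ for $a$, and put $Z=(X\setminus U)_{\rm red}$. The points of $Z$ of codimension $d$ in $X$ are generic points of $Z$, so there are finitely many. It suffices to enlarge $U$ to contain a given one, $z$, while keeping $a|_U=0$.

Since $\Phi$ is acyclic, there is an étale map $f:(V,v)\to(X,z)$ with $k(v)=k(z)$ and $a|_V=0$. Shrink $V$ around $v$ so that $V$ is NS-local and $f^{-1}(Z)\to Z$ is an open immersion. Then $U$, $V$ and $W=f^{-1}(U)$ form an elementary square over the NS-local scheme $U\cup f(V)$. On that scheme, $a=\partial b$ for some $b\in H^{n-1}(\Phi(W))$.

The scheme $W$ is NS-local. By induction, $b$ vanishes outside a closed subset $S\subset W$ of codimension at least $d$. The point $v$ has codimension $d$ and is not in $W$, so it is not in the closure $\overline S\subset V$.

Replace $V$ by $V\setminus\overline S$. Then $b$ restricts to zero on the new $W$. By naturality of $\partial$, the class $a$ vanishes on the new $U\cup f(V)$, which still contains $z$. ∎

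**Corollary 8.** *Let $I$ be a K-injective complex in $\mathcal A$, and let $\iota I\to J$ be a K-injective resolution in $\mathcal S$. Then $I(X)\to J(X)$ is a quasi-isomorphism for every NS-local $X$.*

*Proof.* We have $J(X)=\operatorname{Hom}^\bullet(\Lambda(X),J)$. So (1) gives the Mayer–Vietoris property for $J$ on all elementary squares. By (2), we have $I(X)=\operatorname{Hom}^\bullet(\operatorname{Alb}(X),I)$. So (3) gives the property for $\iota I$ over NS-local schemes. Apply Lemma 7 to the cone of $\iota I\to J$. ∎

## 6. Proof of the theorem

Corollary 3 proves the opening assertions. By (F6), $R\iota$ exists, and $R\iota(I)=\iota I$ for K-injective $I$. Below, $I$ and $J$ are as in Corollary 8.

**The derived adjunction.** Let $\mathcal P\subset K(\mathcal S)$ be the localizing subcategory generated by the $\Lambda(X)$ with $X$ NS-local. These sheaves generate $\mathcal S$ by Lemma 4. So by (F6), every complex receives a quasi-isomorphism from an object of $\mathcal P$.

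Corollary 8 says that
$$\operatorname{Hom}_{K(\mathcal S)}(P,\iota I)\to\operatorname{Hom}_{K(\mathcal S)}(P,J)$$
is bijective when $P$ is a shift of one of these generators. It is therefore bijective for all $P\in\mathcal P$. Applying $\operatorname{Alb}$ termwise, we obtain natural bijections
$$\operatorname{Hom}_{D(\mathcal A)}(\operatorname{Alb}P,I)=\operatorname{Hom}_{K(\mathcal A)}(\operatorname{Alb}P,I)=\operatorname{Hom}_{K(\mathcal S)}(P,\iota I)=\operatorname{Hom}_{D(\mathcal S)}(P,R\iota(I)).\tag{4}$$

If $P\in\mathcal P$ is acyclic, the last group vanishes for every $I$, so $\operatorname{Alb}P$ is acyclic. By the standard criterion [KS, §10.3], the total left derived functor $\operatorname{LAlb}$ exists and is computed by resolutions in $\mathcal P$. Formula (4) says that it is left adjoint to $R\iota$.

**Factorization through $L_{\mathbb A^1}$.** We claim that $J(X)\to J(X\times\mathbb A^1)$ is a quasi-isomorphism for every $X$. For NS-local $X$, this follows from Corollary 8 and Lemma 4, because the terms of $I$ are homotopy invariant.

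In general, use induction on the number of NS-local opens needed to cover $X$. Write $X=U\cup V$, where $V$ is NS-local and $U$ needs fewer opens. Then $U\cap V$ is NS-local, and the claim follows from Mayer–Vietoris for $J$ and the five lemma.

Thus $R\iota$ takes values in $\mathrm{DM}_{\rm eff}$. By adjunction, $\operatorname{LAlb}$ inverts every map $F\to L_{\mathbb A^1}F$. This proves assertion 3.

**Rational coefficients.** Let $\Lambda=\mathbb Q$, so that $\mathcal S=\mathcal E$. By Corollary 3, $R\iota$ is computed termwise and preserves sums.

An affine curve $C$ is NS-local, because over $\bar k$ any prime divisor is algebraically equivalent, on the smooth completion, to a point at infinity. Hence $\operatorname{LAlb}\Lambda(C)=\operatorname{Alb}(C)$. By (4), the unit of the adjunction at $\Lambda(C)$ is the canonical map
$$\eta:\Lambda(C)\to R\iota\operatorname{Alb}(C)=\operatorname{Alb}(C).$$
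By (F4), $L_{\mathbb A^1}$ inverts $\eta$. Since the target is $\mathbb A^1$-local, we get
$$R\iota\operatorname{Alb}(C)\simeq M(C).\tag{5}$$

By assertion 3, $\operatorname{LAlb}(\eta)$ is invertible. The triangle identity then shows that the counit is invertible at $\operatorname{Alb}(C)$. These objects generate $D(\mathcal A)$ as a localizing subcategory, by Corollary 3 and (F6). Both functors preserve sums, so the counit is invertible everywhere. Equivalently, $R\iota$ is fully faithful.

By (5), the essential image of $R\iota$ is the localizing subcategory of $\mathrm{DM}_{\rm eff}$ generated by motives of affine curves. By (1), this subcategory contains the motives of all curves, so it equals $\mathrm{DM}_{\le1}$. This completes the proof of assertions 1 and 2. ∎
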